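# The asymptotic constant in Lang's height inequality over $\mathbb C(t)$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

By a *pair* $(E,P)$ we mean a non-constant elliptic curve $E$ over $\mathbb C(t)$ with a rational point $P$ of infinite order. Let $d$ and $N$ be the degrees of the minimal discriminant and of the conductor of $E$. Let $\hat h(P)$ be the canonical height, normalized as in [Sh] and [El]. This paper is concerned with the following

**Elkies's Conjecture** (see [J1], [J2]). *The best constant $c$ in Lang's inequality $\hat h(P)\ge c\,d$ is asymptotically*
$$\kappa=\frac{3071}{10810800}=\frac1{3520.28\ldots}.$$

The existence of some constant has long been known.

**Hindry–Silverman's Theorem** [HS]. *There is a $c>0$ such that $\hat h(P)\ge c\,d$ for every pair.*

Their constant is smaller than $10^{-10}$. Elkies [El] announced an asymptotic lower bound of about $1/25330$, and he found a pair with $\hat h(P)/d=261/600600$. Jain [J2] found a pair with $d=84$ and $\hat h(P)=2987/120120$, whose ratio is about $1/3378$. The value $\kappa$ comes from a count of parameters, which suggests that Szpiro's inequality $d\le 6N$ may be replaced here by $d\le 4N$. The count neither excludes pairs below $\kappa$ nor produces pairs near it.

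Base change reproduces any sporadic pair with arbitrarily large $d$, so an asymptotic statement should count such a pair only once. Let $M$ be the coarse moduli surface of elliptic curves with a point $P$ such that $2P\ne O$. A pair defines a non-constant rational map $\mathbb P^1\dashrightarrow M$. We call the pair *primitive* if this map is birational onto its image, and we identify pairs which differ by an automorphism of $\mathbb P^1$.

Since $(E,P)$ has no non-trivial automorphisms, a primitive pair is determined by its image in $M$. By Lüroth's theorem, every pair is a base change of a primitive one. A base change of degree $k$ multiplies $\hat h(P)$ by $k$ and $d$ by at most $k$, so it never lowers the ratio $\hat h(P)/d$.

We prove the conjecture in the following form.

**Theorem 1.** *Let $\varepsilon>0$.*

1) *All but finitely many primitive pairs satisfy $\hat h(P)\ge(\kappa-\varepsilon)d$. Hence so does every pair which is not a base change of one of these exceptions.*

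2) *For every sufficiently large $n$, there is a semistable primitive pair with $d=12n$ and $\hat h(P)\le(\kappa+\varepsilon)d$.*

Part 1) follows from a linear inequality between $\hat h(P)$, $d$ and $N$ (cf. Sect. 2.2), together with a "Szpiro inequality with exponent 4".

**Theorem 2.** *Let $\varepsilon>0$. All but finitely many primitive pairs satisfy*
$$d\le 4N+\varepsilon\,(d+\hat h(P)).$$

Theorem 2, and with it part 1) of Theorem 1, depends on Vojta's inequality for rational curves on surfaces. We quote this inequality from a recent preprint of Guo, Hou and Xie [GHX]. We do not determine the exceptional pairs, and in particular we do not decide whether some pair over $\mathbb C(t)$ has $\hat h(P)<\kappa d$.

Part 2) is independent of [GHX]. In Sect. 4 we show that the cone of free rational curves on an anticanonical rational surface is stable under projection along $(-2)$-curves. In Sect. 5 we apply this to a model of $M$ on which the modular curve $X_1(15)$ is anticanonical. The resulting examples also show that the coefficient 4 in Theorem 2 is best possible.

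## 2. Preliminaries

**2.1. Invariants of elliptic surfaces.** We identify points of $E$ with sections of its relatively minimal elliptic surface. Write $d=\sum d_v$ and $N=\sum N_v$. Here $N_v$ is $0$, $1$ or $2$ according as the fiber at $v$ is smooth, multiplicative or additive. For $Q\ne O$, Shioda's formula [Sh] is
$$\hat h(Q)=\frac d6+2(Q\cdot O)-\sum_v c_v(Q). \tag{1}$$
The term $c_v(Q)$ is zero if $Q$ meets the identity component. Otherwise it is given as follows.

- It is $a(b-a)/b$ on the $a$-th component of a fiber $I_b$.
- It is $\frac12,\frac23,\frac43,\frac32$ for the types $III$, $IV$, $IV^*$, $III^*$.
- For $I_b^*$, it is $1$ on the near component and $1+b/4$ on the two far components.

In all cases $c_v(Q)\le d_v/4$, so that
$$2(P\cdot O)\le \hat h(P)+d/12. \tag{2}$$

**2.2. A linear inequality.** Averaging (1) over multiples of $P$ is the method of Hindry and Silverman. Its optimization by linear programming, and the resulting number $\kappa$, are due to Elkies. We give explicit weights, so that the inequality can be checked directly.

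| $m$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $w_m$ | 7238 | 9313 | 10919 | 13017 | 10579 | 14746 | 6265 | 7080 | 4243 | 5374 | 5667 |

They satisfy $\sum w_m=94441$ and $\sum m^2w_m=3603600$. With braces denoting fractional parts, put
$$\Psi(\xi)=\sum_m w_m\{m\xi\}(1-\{m\xi\}).$$

**Lemma 2.1.** *For every fraction $a/b$ in lowest terms, $\Psi(a/b)\le 19622\,(1-1/b)$.*

*Proof.* Put $\Phi(a/b)=9811(b-1)-\frac b2\Psi(a/b)$. By symmetry, it suffices to show that $\Phi\ge0$ on $[0,\frac12]$. Direct substitution shows that $\Phi$ vanishes at
$$0,\ \tfrac12,\ \tfrac13,\ \tfrac14,\ \tfrac15,\ \tfrac25,\ \tfrac17,\ \tfrac27,\ \tfrac18,\ \tfrac49,\ \tfrac1{11},\ \tfrac1{14},$$
and gives the following values.

| $\xi$ | 1/6 | 3/7 | 3/8 | 1/9 | 2/9 | 1/10 | 3/10 |
|---|---|---|---|---|---|---|---|
| $\Phi(\xi)$ | 4460 | 246 | 1876 | 70 | 4044 | 902 | 6605 |

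| $\xi$ | 2/11 | 3/11 | 4/11 | 5/11 | 1/12 | 5/12 | 1/13 |
|---|---|---|---|---|---|---|---|
| $\Phi(\xi)$ | 8811 | 3961 | 4862 | 711 | 1828 | 11434 | 89 |

Any other fraction in $[0,\frac12]$ is the mediant of Farey neighbors $a'/b'$ and $a''/b''$ with $b=b'+b''\ge13$ and $bb'b''\ge184$. No fraction of denominator at most 12 lies strictly between these neighbors. So on that interval $\Psi$ is a quadratic polynomial with leading coefficient $-3603600$. Hence
$$\Phi(a/b)=\Phi(a'/b')+\Phi(a''/b'')+9811-\frac{1801800}{bb'b''}.$$
Since $9811\cdot184>1801800$, the lemma follows by induction on $b$. **Q.E.D.**

**Proposition 2.2.** *Every pair satisfies*
$$\hat h(P)\ge\kappa d-\frac{9811}{1801800}\Big(\frac d4-N\Big). \tag{3}$$

*Proof.* We claim that for every $v$,
$$\frac1{19622}\sum_m w_m\,c_v(mP)\le d_v-N_v .$$
For a fiber $I_b$ with $P$ on the $a$-th component, the sum is $b\,\Psi(a/b)$. Lemma 2.1 gives the claim, since the reduced denominator of $a/b$ is at most $b$.

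For additive fibers, note that $w_m/19622$ has sum $2$ over odd $m$, sum $3$ over $m$ prime to 3, and sum $\frac32$ over $m\equiv2 \pmod 4$. So for the types $III$, $IV$, $IV^*$, $III^*$, $I_b^*$, the left side is at most $1$, $2$, $4$, $3$, $\frac{b+7}2$. The right side is $1$, $2$, $6$, $7$, $b+4$. For the remaining types the left side is zero. This proves the claim.

Apply (1) to $mP$, drop the term $2(mP\cdot O)\ge0$, and sum with the weights $w_m$. We get
$$3603600\,\hat h(P)\ge\frac{94441}6\,d-19622\,(d-N)=\frac{3071}3\,d-19622\Big(\frac d4-N\Big).$$
This is (3). **Q.E.D.**

**2.3. Vojta's inequality and the Campana–Păun theorem.** Let $X$ be a smooth complex projective surface, and let $D$ be a reduced divisor on $X$ with simple normal crossings. The first statement below is a case of Vojta's conjecture [Vo].

**Lemma 2.3** [GHX, Theorem 1.3]. *Let $A$ be ample and $\theta>0$. All but finitely many rational curves $\Gamma\not\subset D$, with normalization $f:\mathbb P^1\to\Gamma$, satisfy*
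$$(K_X+D)\cdot\Gamma\le-2+\#f^{-1}(D)+\theta\,A\cdot\Gamma .$$

**Lemma 2.4** [CP]. *If $K_X+D$ is pseudo-effective, then every torsion-free quotient of $\Omega^1_X(\log D)$ has pseudo-effective determinant.*

**2.4. Free rational curves.** Let $Y$ be a smooth complex projective rational surface. A non-constant map $f:\mathbb P^1\to Y$ is *free* if $f^*T_Y$ is nef, and *very free* if $f^*T_Y$ is ample. We use the same words for the class $f_*[\mathbb P^1]$. The following facts are standard [Ko, II.3, II.7].

- The deformations of a free map pass through a general point of $Y$. A general deformation avoids a given finite set and is transversal to a given curve.
- Two free curves through a common point can be glued and smoothed. So a sum of free classes is free, and it is very free if one summand is.
- A general deformation of a very free map is an immersion, birational onto its image.

Let $\mathcal F(Y)\subset\operatorname{Pic}(Y)\otimes\mathbb R$ be the closed convex cone spanned by the free classes. Its elements are nef. Every rational point in its relative interior has a positive multiple which is a free class.

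## 3. The proof of Theorem 2

Write $E$ as
$$y^2=x^3+a_4x+a_6=(x-e_1)(x-e_2)(x-e_3),$$
with discriminant $\Delta$. For $P=(x,y)$ put $z_i=x-e_i$. Then $M=V/S_3$, where
$$V=\{(z_1:z_2:z_3)\in\mathbb P^2:\ z_i\ne0,\ z_j\ne z_k\text{ for }j\ne k\}.$$
The action is free except at the two points of $V$ fixed by the 3-cycles. These give one singular point of $M$, of type $A_2$.

Let $X$ be a smooth projective compactification of the minimal resolution of $M$, whose boundary $D$ has simple normal crossings. We choose $X$ so that the regular functions $j$ and $x^6/\Delta$ extend to morphisms $X\to\mathbb P^1$. The form
$$\eta=\frac{z_1\,dz_2\wedge dz_3-z_2\,dz_1\wedge dz_3+z_3\,dz_1\wedge dz_2}{(z_1-z_2)(z_1-z_3)(z_2-z_3)}$$
is $S_3$-invariant and has no zeros or poles on $V$. We regard it as a rational section of $K_X+D$.

A primitive pair gives the normalization $f:\mathbb P^1\to\Gamma$ of a rational curve $\Gamma\subset X$. Let $n_v\in\mathbb Z$ be the order at $v$ of the rational section of $f^*\mathcal O_X(K_X+D)$ induced by $\eta$. Put $\iota_v=1$ if $f(v)\in D$, and $\iota_v=0$ otherwise. At each place $v$ we use a minimal equation of the above form, and we extend $v$ to the field generated by the $e_i$.

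**Lemma 3.1.** *For every place $v$, we have $n_v-v(y)\ge\iota_v-N_v$.*

*Proof.* Put $\mu=\max_i v(z_i)$ and $\nu=\min_{j\ne k}v(z_j-z_k)$. We first show that
$$n_v\ge\mu-\nu. \tag{4}$$

Let $\phi=(z_j-z_k)/z_i$, where $j\ne k$ and $i$ is arbitrary. The denominator of $\phi\eta$ is a product of three independent linear forms. So $\phi\eta$ is a constant multiple of $d\log u_1\wedge d\log u_2$, with $u_1,u_2$ units on $V$.

Let $s_m$ be the $m$-th elementary symmetric function of the six conjugates of $\phi$. Then $s_m\eta^m$ is an invariant logarithmic $m$-canonical form on $V$. It descends to a regular section of $m(K_X+D)$. Indeed, along $D$ this follows from the logarithmic ramification formula. Away from $D$, it holds because $V\to M$ is étale in codimension one and $A_2$ is a canonical singularity. Therefore $v(s_m)\ge-mn_v$ for all $m$. This implies $v(\phi)\ge-n_v$, which is (4).

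Put $\tau=\mu-\nu-v(y)$. Since $n_v-v(y)$ is an integer, it is enough to prove that $\lceil\tau\rceil\ge\iota_v-N_v$. We have $2v(y)=\sum v(z_i)$. Since $\sum e_i=0$ and the equation is minimal,
$$\nu=\min_i v(e_i)=\min\big(v(a_4)/2,\ v(a_6)/3\big)<2 .$$
Also $\iota_v=0$ exactly when all the $z_i$ and all their differences have the same valuation.

Suppose first that the fiber is smooth or multiplicative, so that $\nu=0$. If $v(x)<0$, then $\tau=-v(x)/2>0$. Otherwise the $z_i$ are integral and one of them is a unit, whence $\tau\ge0$. This settles the multiplicative case. If the fiber is smooth, then two of the $z_i$ are units. So $\tau=\mu/2$, which is positive when $\iota_v=1$.

Now suppose that the fiber is additive. We must show that $\tau\ge-2$, with strict inequality if $\iota_v=1$.

If $v(x)<\nu$, then $\mu=v(x)$ and $3\mu=2v(y)$. So $\mu$ is an even integer smaller than 2, and $\tau=-\mu/2-\nu>-2$.

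If $v(x)\ge\nu$, then $\min v(z_i)=\nu$, and so $\tau\ge-3\nu/2$. This suffices when $\nu\le1$. The remaining values are $\nu=\frac43,\frac32,\frac53$. For these $v(a_4)/2\ne v(a_6)/3$, so all three differences $z_j-z_k$ have valuation $\nu$. Hence $2v(y)=\mu+2\nu$ and $\tau=v(y)-3\nu$.

- If $\nu=\frac43$, then $v(y)\ge2$ and $\tau\ge-2$. Equality forces $\mu=\nu$, and then $\iota_v=0$.
- If $\nu=\frac32$, then $v(y)\ge3$ and $\tau\ge-\frac32$.
- If $\nu=\frac53$, then $v(x)\ge2$, $v(a_4)\ge4$ and $v(a_6)=5$. This gives $2v(y)=5$, which is impossible. **Q.E.D.**

*Proof of Theorem 2.* The local coordinates $y$ of $P$ form a non-zero rational section of the cube of the Hodge bundle. That bundle has degree $d/12$, so $\sum_v v(y)=d/4$. Summing Lemma 3.1 over all places gives
$$(K_X+D)\cdot\Gamma-\#f^{-1}(D)\ge d/4-N. \tag{5}$$

Fix an ample divisor $A$ on $X$. The morphism $(j,x^6/\Delta):X\to\mathbb P^1\times\mathbb P^1$ is generically finite, so the pullback of $\mathcal O(1,1)$ is big. Hence there is a constant $c$ such that, for all but finitely many $\Gamma$,
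$$A\cdot\Gamma\le c\,\big(\deg j+\deg(x^6/\Delta)\big)\le c\,\big(2d+12(P\cdot O)\big)\le6c\,(d+\hat h(P)).$$
The last step uses (2). The theorem now follows from (5) and Lemma 2.3 with $\theta=\varepsilon/(24c)$. **Q.E.D.**

*Proof of Theorem 1, part 1).* By (3) and Theorem 2, for each $\delta>0$ all but finitely many primitive pairs satisfy $(1+\delta)\hat h(P)\ge(\kappa-\delta)d$. Take $\delta$ small. **Q.E.D.**

## 4. Rational curves on an anticanonical surface

In this section $Y$ is a smooth complex projective rational surface with a smooth curve $B\in|-K_Y|$, and $\mathcal F=\mathcal F(Y)$. Fix a birational map $\mathbb P^2\dashrightarrow Y$. General lines give very free maps to $Y$. We call these lines again, and denote their class by $H$. Note that $B\cdot H\ge3$.

The first lemma is the usual Grauert–Mülich argument, with connectedness obtained by gluing (cf. [JLR]).

**Lemma 4.1.** *Let $\beta$ be a free class, and let $c>0$ be such that $\beta-cH$ is nef. Then there is a map $f$ of class $\beta+H$ with $f^*T_Y=\mathcal O(a)\oplus\mathcal O(b)$ and $b\ge a\ge c$.*

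*Proof.* Fix a general point $y\in Y$, and a free map of class $\beta$ which passes through $y$ and is unramified there. For general $x\in Y$, attach to it the line from $y$ to $x$, and mark the point $x$. These pointed stable maps are unobstructed and have no automorphisms. So they lie in the smooth locus of one component $\mathcal U$ of $\overline M_{0,1}(Y,\beta+H)$. They form a rational section of the evaluation map $e:\mathcal U\to Y$, and therefore the general fiber of $e$ is irreducible.

Let $f$ be a general map in this component. It is a very free immersion. Write $f^*T_Y=\mathcal O(a)\oplus\mathcal O(b)$ with $a\le b$. Since $a+b=B\cdot(\beta+H)\ge3(c+1)$, we are done if $b\le a+1$.

Suppose that $b\ge a+2$. The subbundles $\mathcal O(b)$ define a rational map from $\mathcal U$ to the bundle of tangent lines of $Y$. Let $N_f$ be the normal bundle of $f$. Along $f$, the relative tangent bundle of $e$ is the kernel of $H^0(N_f)\otimes\mathcal O\to N_f$. This kernel is a sum of copies of $\mathcal O(-1)$, and so it has no non-zero map to $\mathcal O(a-b)$. Thus our rational map is constant on the general fiber of $e$.

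It follows that there is a saturated invertible subsheaf $\mathcal L\subset T_Y$ with $f^*\mathcal L=\mathcal O(b)$. Here we use that $f$ avoids the finitely many points where $\mathcal L$ is not a subbundle. Put $Q=\mathcal L^{-1}(B)$, so that $a=Q\cdot(\beta+H)$.

The inclusion $\mathcal L(-B)\subset T_Y(-\log B)$ gives a non-zero map $\Omega^1_Y(\log B)\to Q$. Hence $Q$ is pseudo-effective by Lemma 2.4. There is also a non-zero map $T_Y\to Q$, and $T_Y$ is ample on a general line. Hence $Q\cdot H\ge1$. Therefore
$$a=Q\cdot(\beta-cH)+(c+1)\,Q\cdot H\ge c+1.$$
**Q.E.D.**

The next lemma needs a base change of $\mathbb P^1$ which is totally ramified over many points. We take the Frobenius morphism, as in Mori's work [Mo], and lift the unobstructed result to characteristic zero (cf. [JLR]). The passage from curves tangent to a $(-2)$-curve $R$ to curves in the class increased by $R$ is familiar from enumerative geometry [Va].

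**Lemma 4.2.** *Let $R\subset Y$ be a $(-2)$-curve. Let $f:\mathbb P^1\to Y$ have class $\beta$, with $f^*T_Y=\mathcal O(a)\oplus\mathcal O(b)$ and $b\ge a\ge k\ge1$. If $f^{-1}(R)$ contains $k$ distinct points $t_1,\dots,t_k$, then $\beta+\frac k3R\in\mathcal F$.*

*Proof.* We may assume that the $t_i$ are finite. Choose a finitely generated subring $\Lambda\subset\mathbb C$ over which $Y$, $R$, $f$, the $t_i$, the splitting and a basis of $\operatorname{Pic}(Y)$ are defined. We arrange that $Y$ and $R$ are smooth over $\Lambda$, and that $2$ and the differences of the $t_i$ are units.

Reduce modulo a maximal ideal, with residue field $\mathbb F_q$, and write $q=2l+1$. Put $g_0(t)=f(t^q)$ and $Z=2l\sum t_i$. Then $g_0^*T_Y=\mathcal O(qa)\oplus\mathcal O(qb)$, and $g_0|_Z$ factors through $R$.

Since $H^1(g_0^*T_Y(-Z))=0$, the restriction morphism
$$\operatorname{Mor}_\Lambda(\mathbb P^1,Y)\longrightarrow\operatorname{Mor}_\Lambda(Z,Y)$$
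is smooth at $g_0$. So the inverse image of $\operatorname{Mor}_\Lambda(Z,R)$ is smooth over $\Lambda$ at $g_0$, and every neighborhood of $g_0$ in it dominates $\operatorname{Spec}\Lambda$. We obtain a complex map $g$ of class $q\beta$ such that $g|_Z$ factors through $R$. By semicontinuity, we may assume that both summands of $g^*T_Y$ have degree at least $qa$. Then $H^1(g^*T_Y(-q\sum t_i))=0$. So we can move $g$, keeping these properties, until $g^*R$ has multiplicity exactly $2l$ at each $t_i$.

Let $Y\to Y_0$ contract $R$ to a node, locally $\mathbb C^2/\pm1$. The contact order at $t_i$ is even. So on a small disc $\Delta_i$ around $t_i$, the map to $Y_0$ lifts to a map $g_i:\Delta_i\to\mathbb C^2$, which vanishes to order $l$ at $t_i$ and nowhere else.

Take a thin neighborhood of the graph of $g$ over the complement of smaller closed discs. Take also thin neighborhoods of the graphs of the $g_i$. Over the annuli where they overlap, glue them by $\mathbb C^2\dashrightarrow Y$, which is a local isomorphism there. After shrinking, we get a complex threefold with a submersion onto $\mathbb P^1$ and a section $\sigma$. The normal bundle $\mathcal N$ of $\sigma$ is $g^*T_Y$ away from the $t_i$, and it is $g_i^*T_{\mathbb C^2}$ on $\Delta_i$.

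Choose coordinates $x,y$ on $\mathbb C^2$ such that $x\circ g_i$ has order $l$. Then $u=y/x$ and $w=x^2$ are local coordinates on $Y$, and
$$\partial_u=x\,\partial_y,\qquad \partial_w=\frac1{2x}(\partial_x+u\,\partial_y).$$
Hence $\mathcal N\supset g^*T_Y(-l\sum t_i)$. Since $qa-lk>0$, the bundle $\mathcal N$ is ample.

By Kodaira's theorem [Kd], $\sigma$ moves in a smooth family of sections with tangent space $H^0(\mathcal N)$. The evaluation map of this family is a submersion. The origin has codimension 2 in $\mathbb C^2$, so a general nearby section avoids it over all the discs. Such a section defines a map $g':\mathbb P^1\to Y$. Its normal bundle is $g'^*T_Y$, and so $g'$ is very free.

The maps $g$ and $g'$ are homotopic in $Y_0$, so their classes differ by a multiple of $R$. The intersections with $R$ inside the discs have disappeared, while the others persist. Thus the intersection number with $R$ has dropped by $2lk$, and $g'$ has class $q\beta+lkR$. Since $l/q\ge\frac13$, the lemma follows by convexity. **Q.E.D.**

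**Proposition 4.3.** *If $\alpha\in\mathcal F$ and $R$ is a $(-2)$-curve, then $\alpha+\frac12(\alpha\cdot R)R\in\mathcal F$.*

*Proof.* Put $\rho=\frac12\alpha\cdot R$. The class $\alpha+\theta R$ is nef for $0\le\theta\le\rho$. Fix $\varepsilon>0$, and let $\theta\in[0,\rho]$ be maximal such that
$$\alpha'=\alpha+\theta R+\varepsilon H\in\mathcal F.$$
Suppose that $\theta<\rho$. Then $\delta=\min(\varepsilon,\alpha'\cdot R)$ is positive.

Approximate $\alpha'$ by rational points of $\alpha'+\mathcal F^\circ$, where $\mathcal F^\circ$ is the relative interior. This gives free classes $\beta_j$ and integers $n_j\to\infty$ such that $\beta_j/n_j\to\alpha'$ and $\beta_j-n_j\alpha'$ is nef. In particular $\beta_j-n_j\varepsilon H$ is nef, and $(\beta_j+H)\cdot R\ge n_j\delta$.

By Lemma 4.1, there is a map $f_j$ of class $\beta_j+H$ such that both summands of $f_j^*T_Y$ have degree at least $n_j\varepsilon$. We may take $f_j$ transversal to $R$. Apply Lemma 4.2 with $k=\lfloor n_j\delta\rfloor$, divide by $n_j$, and pass to the limit. We find that $\alpha'+\frac\delta3R\in\mathcal F$. By convexity, this contradicts the maximality of $\theta$.

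So $\theta=\rho$. Now let $\varepsilon\to0$. **Q.E.D.**

## 5. Examples with $\hat h(P)/d$ tending to $\kappa$

We write Tate's normal form over the plane with coordinates $(r:s:z)$ as
$$y^2+(z-s)xy-rsz\,y=x^3-rs\,x^2,\qquad P=(0,0). \tag{6}$$
Its discriminant is $\Delta=r^3s^4z^2G$, where $G$ is the irreducible cubic
$$G=16r^2s-8rs^2-20rsz+rz^2+(s-z)^3.$$
The open set $\Delta\ne0$ is the moduli space of elliptic curves with a point of order at least 5, possibly infinite.

**5.1. A blow-up of the plane.** We denote a component of the total transform of $\Delta=0$ by $D_{a/b}$ if $rsz$ and $\Delta$ vanish on it to orders $a$ and $b$. Thus $G=0$, $z=0$, $r=0$ and $s=0$ are $D_{0/1}$, $D_{1/2}$, $D_{1/3}$ and $D_{1/4}$. Blowing up a transversal crossing of $D_{a/b}$ and $D_{a'/b'}$ produces $D_{(a+a')/(b+b')}$.

Let $S\to\mathbb P^2$ consist of the following fourteen blow-ups.

- Blow up $(1:0:1)\in D_{0/1}\cap D_{1/4}$, and then the successive crossings on $D_{0/1}$. This gives $D_{1/5},\dots,D_{1/14}$.
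- Blow up $(0:1:0)\in D_{1/2}\cap D_{1/3}$, and then the successive crossings on $D_{1/2}$. This gives $D_{2/5},D_{3/7},D_{4/9}$.
- Blow up $(0:0:1)\in D_{1/3}\cap D_{1/4}$. This gives $D_{2/7}$.

Let $L$ be the pullback of a line.

The cubic (6) is nodal at these three points of the plane. So it has reduction of type $I_b$ along $D_{a/b}$. By [Si], $P$ lies there on the component with number $\min(\operatorname{ord}(rsz),b/2)=a$.

A general free curve of class $\beta$ on $S$ meets the curves $D_{a/b}$ transversally at general points. Hence the pullback of (6) to such a curve is minimal and semistable, and $P\cdot O=0$. By (1),
$$d=12\,L\cdot\beta,\qquad N=\sum D_{a/b}\cdot\beta,\qquad \hat h(P)=2\,L\cdot\beta-\sum\frac{a(b-a)}b\,D_{a/b}\cdot\beta. \tag{7}$$

**5.2. The modular curves.** For $k\ge5$, let $X_k\subset S$ be the closure of the locus where $P$ has order $k$. It is irreducible and birational to $X_1(k)$.

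The value at $P$ of the $m$-th division polynomial is a form $\psi_m$ of degree $m^2-1$. Where $\Delta\ne0$, its divisor is the sum of the $X_k$ with $k\mid m$ and $k\ge5$.

No multiple $mP$ reduces to $O$ at the generic point of a curve $D_\xi$. To see this, blow up repeatedly a crossing on $D_\xi$ over one of the three points above. We get curves $D_{\xi'}$ with $\xi'\to\xi$ and $\xi'\ne\xi$. A pole of $x(mP)$ along $D_\xi$ would give a pole along all but finitely many of them. Then $mP$ would lie on the identity component there, so $m\xi'\in\mathbb Z$, which is absurd.

The standard formula for multiplicative reduction (see [St]) therefore gives the order of $\psi_m$ along $D_{a/b}$ as
$$\rho_m(a/b)=\frac{m^2a(b-a)-\bar a(b-\bar a)}{2b},\qquad \bar a\equiv ma \pmod b,\quad 0\le\bar a<b.$$
So the plane image of $\sum_{k\mid m}X_k$ has degree $m^2-1-\rho_m(\frac12)-\rho_m(\frac13)-\rho_m(\frac14)$. Its multiplicity at the crossing $D_{\xi'}\cap D_{\xi''}$ which produces $D_\xi$ is $\rho_m(\xi)-\rho_m(\xi')-\rho_m(\xi'')$. This gives the following degrees and multiplicities. The last row defines a class $C$.

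| | degree | $\frac15,\frac16,\dots,\frac1{14}$ | $\frac25,\frac37,\frac49$ | $\frac27$ |
|---|---|---|---|---|
| $X_5$ | 1 | 1, 0, 0, 0, 0, 0, 0, 0, 0, 0 | 1, 0, 0 | 0 |
| $X_6$ | 1 | 1, 1, 0, 0, 0, 0, 0, 0, 0, 0 | 0, 0, 0 | 0 |
| $X_7$ | 2 | 1, 1, 1, 0, 0, 0, 0, 0, 0, 0 | 1, 1, 0 | 1 |
| $X_8$ | 2 | 1, 1, 1, 1, 0, 0, 0, 0, 0, 0 | 1, 0, 0 | 0 |
| $X_9$ | 3 | 2, 1, 1, 1, 1, 0, 0, 0, 0, 0 | 1, 1, 1 | 0 |
| $X_{10}$ | 3 | 2, 1, 1, 1, 1, 1, 0, 0, 0, 0 | 1, 0, 0 | 1 |
| $X_{12}$ | 4 | 2, 2, 1, 1, 1, 1, 1, 1, 0, 0 | 2, 1, 0 | 0 |
| $X_{15}$ | 8 | 5, 3, 3, 2, 1, 1, 1, 1, 1, 1 | 3, 1, 1 | 1 |
| $C$ | 65 | 40, 25, 25, 15, 9, 9, 9, 5, 5, 5 | 25, 8, 8 | 7 |

The non-zero intersection numbers of $C$ with the curves $D_\xi$ are as follows.

| $\xi$ | 0/1 | 1/2 | 1/3 | 1/4 | 1/5 | 2/5 | 1/7 | 2/7 | 1/8 | 4/9 | 1/11 | 1/14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $C\cdot D_\xi$ | 48 | 24 | 33 | 18 | 15 | 17 | 10 | 7 | 6 | 8 | 4 | 5 |

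Thus the three linear forms in (7) take on $C$ the values
$$780,\qquad 195,\qquad \frac{3071}{13860}=780\,\kappa. \tag{8}$$

**Lemma 5.1.** *The class $C$ lies in $\mathcal F(S)$.*

*Proof.* By the table, $X_5$, $X_6$ and $X_8$ are disjoint $(-1)$-curves. The $(-2)$-curve $D_{1/6}$ meets $X_6$ once and misses the other two. Let $\pi:S\to Y$ contract $X_5$, $X_6$, $X_8$, and then the image of $D_{1/6}$. The table gives
$$-\pi^*K_Y=-K_S+X_5+X_8+2X_6+D_{1/6}\sim X_{15}.$$
So $B=\pi(X_{15})$ is an irreducible anticanonical curve. It is smooth, because its arithmetic genus and the genus of $X_1(15)$ are both 1. Hence Sect. 4 applies to $Y$, with $H=\pi_*L$.

The class $C$ is orthogonal to the four contracted curves, so it is the pullback of a class on $Y$, again denoted by $C$. General free curves on $Y$ avoid the images of the contracted curves, and so they lift to free curves on $S$. It is therefore enough to show that $C\in\mathcal F(Y)$.

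Let $R_0$ be the image of $D_{1/11}$. Let $R_1,\dots,R_4$ and $R_5,\dots,R_9$ be the images of
$$X_9,\ D_{1/9},\ D_{1/10},\ X_{10}\qquad\text{and}\qquad X_7,\ D_{3/7},\ X_{12},\ D_{1/12},\ D_{1/13}.$$
We have $\pi^*R_7=X_{12}+X_6+D_{1/6}$, and the other nine curves miss the exceptional locus of $\pi$. The table shows that all ten $R_i$ are $(-2)$-curves, and that the two lists form disjoint chains of types $A_4$ and $A_5$. It also gives
$$C\cdot R_0=4,\qquad C\cdot R_i=0\quad(1\le i\le9),$$
$$2C=15R_0+6R_1+12R_2+18R_3+9R_4+5R_5+10R_6+15R_7+20R_8+10R_9 .$$
In particular the ten classes $R_i$ are linearly independent.

Consider the closed, non-empty set of classes $H+\sum_{i=0}^9c_iR_i\in\mathcal F(Y)$ with all $c_i\ge0$. Suppose that it is bounded, and take an element with $\sum c_i$ maximal. By Proposition 4.3, this element is orthogonal to every $R_i$, and hence to $C$. But its product with $C$ is $65+4c_0>0$. So the set is unbounded. Rescaling and passing to a limit, we obtain a non-zero class
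$$\alpha=\sum_{i=0}^9c_iR_i\in\mathcal F(Y),\qquad c_i\ge0 .$$
Here $c_0>0$, because $\alpha$ is nef and $R_1,\dots,R_9$ span a negative definite subspace.

By the same definiteness, the classes $\alpha+\sum_{i=1}^9c_i'R_i\in\mathcal F(Y)$ with all $c_i'\ge0$ form a compact set. Take one with $\sum c_i'$ maximal. By Proposition 4.3, it is orthogonal to $R_1,\dots,R_9$. It lies in the span of $R_0,\dots,R_9$, with positive coefficient at $R_0$. Hence it is a positive multiple of $C$. **Q.E.D.**

*Proof of Theorem 1, part 2).* We may assume that $\varepsilon<\kappa$. By Lemma 5.1 and (8), there is a free class $\beta$ on $S$ for which the ratio $\hat h(P)/d$ given by (7) is within $\varepsilon/2$ of $\kappa$.

Write $n=k\,(L\cdot\beta)+j$ with $1\le j\le L\cdot\beta$. The class $k\beta+jL$ is very free, and for large $n$ its ratio is within $\varepsilon$ of $\kappa$. A general very free map in this class is birational onto its image. The pullback of (6) by this map is semistable and has $d=12n$. Its point $P$ has positive height, and so has infinite order. We have thus obtained a primitive pair with $\hat h(P)\le(\kappa+\varepsilon)d$. **Q.E.D.**

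As the ray of $\beta$ tends to that of $C$ and $n\to\infty$, (8) shows that $d/N\to4$ in these examples. So the coefficient 4 in Theorem 2 cannot be lowered.
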